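\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\eps{\varepsilon}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\newcommand{\bm}{\mathbb{W}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{The integral test for a Brownian path with limited local time is sharp for every constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textbf{Abstract.}}
\medskip\noindent
Condition a linear Brownian motion to have local time at zero below a positive nondecreasing function $f$ until time $t$. We prove that the conditioned laws converge as $t\to\infty$, at a rate which is optimal among rates uniform in $f$. The limit is transient if $\int^\infty t^{-3/2}f(t)\,dt$ converges and recurrent if it diverges. This settles a conjecture of Benjamini and Berestycki with no growth or regularity assumption. We also determine exactly for which $f$ their second conjecture, on entropic repulsion, is true.

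\bigskip
\centerline{\textbf{R\'esum\'e.}}
\medskip\noindent
On impose au temps local en z\'ero d'un mouvement brownien de rester sous une fonction croissante $f>0$ jusqu'\`a l'instant $t$. Sans autre hypoth\`ese, les lois ainsi obtenues convergent quand $t\to\infty$. La limite est transiente si $\int^\infty t^{-3/2}f(t)\,dt$ converge, et r\'ecurrente sinon. Nous caract\'erisons aussi les fonctions $f$ pour lesquelles il y a r\'epulsion entropique.

\newpage

\section{Introduction}

Let $X$ be the coordinate process on $\cC=C([0,\infty),\R)$, let $(\cF_s)$ be its natural filtration, and let $\bm$ be the Wiener measure. Write $L$ for the local time of $X$ at $0$. Given a nondecreasing function $f:[0,\infty)\to(0,\infty)$, put
$$
\cK_t=\{L_s\le f(s)\text{ for all }s\le t\},\qquad \bm_t=\bm(\cdot\,|\,\cK_t),\qquad I(f)=\int_1^\infty\frac{f(t)}{t^{3/2}}\,dt .
$$
We call a law on $\cC$ transient if $|X_t|\to\infty$ almost surely, and recurrent if $\limsup X_t=+\infty$ and $\liminf X_t=-\infty$ almost surely.

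Assuming that $t^{-1/2}f(t)$ is nonincreasing, Benjamini and Berestycki \cite{bb} showed that the family $(\bm_t)$ is tight, and that its limit points are transient when $I(f)<\infty$. They left open the uniqueness of the limit, and conjectured recurrence when $I(f)=\infty$. Our main result answers both questions for every $f$.

\begin{theorem}\label{T:main}
Let $f:[0,\infty)\to(0,\infty)$ be nondecreasing. There is a probability measure $\P$ on $\cC$ such that
\begin{equation}\label{rate}
\sup_{A\in\cF_s}|\bm_t(A)-\P(A)|\le\frac4\pi\sqrt{\frac st},\qquad 0<s\le t .
\end{equation}
In particular $\bm_t\to\P$ weakly. If $I(f)<\infty$, then $\P$ is transient. If $I(f)=\infty$, then $\P$ is recurrent.
\end{theorem}

Thus for $f(t)\sim c\sqrt t\,(\log t)^{-\gamma}$ the limit is recurrent in the whole range $\gamma\le1$. This includes the case $f(t)\sim\sqrt t$ singled out in \cite{bb}. The order $\sqrt{s/t}$ in \eqref{rate} cannot be improved uniformly in $f$ (Remark \ref{R:opt}), and even the monotonicity of $f$ can be dispensed with (Remark \ref{R:mono}).

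The second conjecture of \cite{bb} predicts entropic repulsion in the recurrent regime. In an equivalent form, it says that $L_t/f(t)\to0$ in $\P$-probability. This turns out to need an extra condition. Say that $f$ \emph{has diffusive windows} if there are $\delta\in(0,1)$ and arbitrarily large $t$ with
\begin{equation}\label{window}
\delta\sqrt t\le f((1-\delta)t)\le f(t)\le\sqrt t/\delta .
\end{equation}
Let $g(u)=\inf\{t\ge0:f(t)>u\}$ be the inverse of $f$.

\begin{theorem}\label{T:rep}
Assume that $I(f)=\infty$. Under $\P$, the following hold as $t\to\infty$.
\begin{enumerate}
\item[(i)] $L_t/f(t)\to0$ in probability if and only if $f$ has no diffusive windows.
\item[(ii)] If $f(t)=o(\sqrt t)$, then
$$
\sqrt{\frac2\pi}\int_{L_t}^{f(t)}\frac{du}{\sqrt{g(u)}}
$$
converges in distribution to an exponential variable of mean one.
\item[(iii)] If $f(t)\sim c\sqrt t$ with $0<c<\infty$, then $L_t/f(t)$ converges in distribution to a nondegenerate law on $(0,1]$ which depends only on $c$.
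\item[(iv)] If $t^{-1/2}f(t)$ is nonincreasing, then $\limsup L_t/f(t)=1$ almost surely.
\end{enumerate}
\end{theorem}

For the functions considered in \cite{bb}, the second conjecture is therefore true exactly when $t^{-1/2}f(t)\to0$, and the repulsion never holds almost surely. If $f(t)\sim\sqrt t\,(\log t)^{-\gamma}$ with $0<\gamma<1$, we obtain
\begin{equation}\label{gamma}
\P\big(L_t\le f(t)e^{-C(\log t)^\gamma}\big)\longrightarrow e^{-C\sqrt{2/\pi}},\qquad C>0 .
\end{equation}
This confirms the scale proposed in \cite{bb}, although the limit is not $1$ as suggested there.

\paragraph{Discussion and relation to previous works.}
The closest result is due to Kolb and Savov \cite{ks}, who take $t^{-1/2}f(t)$ decreasing to $0$. They prove convergence and describe the limit when $I(f)<\infty$ and $f(t)=o(\sqrt t\,(\log t)^{-1/2})$. They prove convergence and recurrence when $I(f)=\infty$ and
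\begin{equation}\label{KS}
f(t)=o\big(\sqrt t\,(\log t)^{-4/5-\eps}\big)\quad\text{for some }\eps>0 .
\end{equation}
(We quote the hypotheses from the arXiv version.) Under \eqref{KS} they also prove the second conjecture, by characterising the functions $w$ for which the process stays a factor $w$ away from the constraint. The integral in Theorem \ref{T:rep}(ii) appears in their criterion. Barker \cite{barker} extended their results to a large class of Markov processes; for Brownian motion his conditions give the same exponent $4/5$. To our knowledge, convergence and recurrence were open for $0\le\gamma\le4/5$ and for irregular $f$, and no rate was known.

Both papers rest on a one-large-jump analysis of the inverse local time, which is not available when $f(t)$ is of order $\sqrt t$. We take from \cite{ks} the function $\Phi$ of \eqref{Phi} below, and the idea of controlling it through its logarithmic derivative. The rest of our approach is different. By L\'evy's identity, $\cK_t$ is the event that the Brownian motion $L-|X|$ stays below $f$. Such conditionings are stochastically monotone in the boundary, so $\P$ is trapped between $\bm_t$ and an explicit Bessel-type measure. These two bounds are close enough to give everything.

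The tools are classical. The monotonicity comes from the Holley--Preston inequality \cite{preston}, and is familiar from the theory of line ensembles \cite{ch}. Comparisons of $|X|$ with a Bessel process are already used in \cite{bb}. The integral $I(f)$ governs the probability of staying below a moving boundary by work of Uchiyama \cite{uchiyama}, and the martingale approach to that probability is due to Novikov \cite{novikov}. Lemma \ref{L:surv} is a non-asymptotic Brownian form of a theorem of Denisov, Sakhanenko and Wachtel \cite[Theorem 2]{dsw} on boundaries of order $o(\sqrt t)$.

\paragraph{Organization of the paper.}
Section \ref{S:prelim} contains the comparison principle, and constructs the limit when the local time is also bounded by a constant. Section \ref{S:proof} proves Theorem \ref{T:main}, together with two-sided bounds on the law of $L_t$ that hold for all $f$ and $t$ (Theorem \ref{T:law}). Theorem \ref{T:rep} is proved in Section \ref{S:rep}.

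\section{Preliminaries}\label{S:prelim}

We write $\mu[Y]$ for the expectation of $Y$ under $\mu$, and $\mu[Y;A]$ for $\mu[Y\one_A]$. The local time is the occupation density at $0$, so it is an adapted functional of $|X|$. Set
$$
B_t=L_t-|X_t| .
$$
By Tanaka's formula and Skorokhod's lemma \cite[Chapter VI]{ry}, $B$ is an $(\cF_t)$-Brownian motion under $\bm$, and $L_t=\max_{s\le t}B_s$. The latter identity persists under any measure which is absolutely continuous with respect to $\bm$ on each $\cF_s$. Since $f$ is nondecreasing,
$$
\cK_t=\{B_s\le f(s)\text{ for all }s\le t\}.
$$
We will often use the following observation: if a continuous path is strictly above a nondecreasing function at a time $s>0$, then it is so at all slightly earlier times.

\subsection{A comparison principle.}

For laws on $\cC$, write $\mu\preceq\mu'$ if they can be coupled so that the first path lies everywhere below the second. For a nondecreasing function $\varphi$, $x<\varphi(0)$ and $t\ge0$, let $\Q_x^{\varphi,t}$ be the law of a Brownian motion started at $x$ and conditioned to stay below $\varphi$ on $[0,t]$. The case $t=0$ is unconditioned Brownian motion.

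By the Markov property, for $s<t$ the conditional law of $(B_{s+r})_{r\ge0}$ given $\cF_s$ under $\bm_t$ is
\begin{equation}\label{markov}
\Q_{B_s}^{f(s+\cdot),\,t-s}.
\end{equation}

\begin{lemma}\label{L:comp}
If $x\le x'$, $t'\le t$, and $\varphi\le\varphi'$ on $[0,t']$, then $\Q_x^{\varphi,t}\preceq\Q_{x'}^{\varphi',t'}$.
\end{lemma}

\begin{proof}
Preston's theorem \cite{preston} states that if two probability densities on $\R^k$ satisfy
\begin{equation}\label{holley}
\rho(y\wedge y')\,\rho'(y\vee y')\ge\rho(y)\,\rho'(y')\qquad\text{for all }y,y',
\end{equation}
then $\int F\rho\le\int F\rho'$ for all bounded Borel $F$ nondecreasing in each coordinate.

Fix $0=s_0<s_1<\dots<s_k$, and impose the constraints only at these times. The values of the first path then have density
$$
\rho(y)\propto\prod_{i=1}^k\exp\Big(-\frac{(y_i-y_{i-1})^2}{2(s_i-s_{i-1})}\Big)\one_{\{y_i\le a_i\}},\qquad y_0=x,
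$$
where $a_i=\varphi(s_i)$ if $s_i\le t$ and $a_i=\infty$ otherwise. The density $\rho'$ for the second path has the same form, with $y'_0=x'\ge x$ and $a'_i\ge a_i$. Condition \eqref{holley} holds factor by factor, because
$$
(a\wedge a'-b\wedge b')^2+(a\vee a'-b\vee b')^2\le(a-b)^2+(a'-b')^2 .
$$

Let the finite set of times increase to a dense set $D$. By the observation above, the conditioning events decrease to the full ones, which have positive probability. Hence $\Q_x^{\varphi,t}[F]\le\Q_{x'}^{\varphi',t'}[F]$ for bounded nondecreasing $F$ depending on finitely many times of $D$. Linear interpolation extends this to all bounded continuous nondecreasing $F$ on $\cC$. Approximating by $(1-n\,\mathrm{dist}(\cdot,A))_+$, for a translation invariant metric, extends it to indicators of closed increasing sets $A$. On a Polish space with a closed partial order, this is equivalent to the existence of a monotone coupling \cite[Theorem 1]{kko}.
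\end{proof}

\subsection{Adding a constant bound on the local time.}

Let $p(t)=\bm(\cK_t)>0$ and $f_\infty=\sup f\in(0,\infty]$. Note that $g(w)<\infty$ for $w<f_\infty$. Define
\begin{equation}\label{Phi}
\Phi(u)=\int_0^u p(g(w))\,dw,\quad 0\le u\le f_\infty,\qquad\qquad m(t)=\sqrt{\pi t/2}.
\end{equation}
The function $\Phi$ is concave and strictly increasing. For $v>0$ let
$$
\cK^v_t=\cK_t\cap\{L_t\le v\},
$$
which is the constraint associated with the function $f\wedge v$.

\begin{lemma}\label{L:mart}
If $0<v\le f(t)$, then
\begin{equation}\label{mart}
\bm[v-B_t;\cK_t^v]=\Phi(v).
\end{equation}
If $0<v<f_\infty$, then $\bm(\cK^v_t)\to p(g(v))$ as $t\downarrow g(v)$.
\end{lemma}

\begin{proof}
Let $\sigma=\inf\{s:B_s>f(s)\wedge v\}$, which is almost surely positive and finite. Then $\cK^v_t=\{\sigma\ge t\}$ for every $t$, and in particular $B_\sigma\le f(\sigma)\wedge v$. There are times $s_n\ge\sigma$ tending to $\sigma$ with $B_{s_n}>f(s_n)\wedge v\ge f(\sigma)\wedge v$. Hence $B_\sigma=f(\sigma)\wedge v$. It follows that $\sigma$ has no atoms, since $\{\sigma=r\}\subset\{B_r=f(r)\wedge v\}$.

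If $w\le v$ and $w<f_\infty$, then $f\le v$ on $[0,g(w))$, so $\cK^v_{g(w)}=\cK_{g(w)}$. Therefore
\begin{equation}\label{sigma}
\bm(\sigma>g(w))=\bm(\sigma\ge g(w))=p(g(w)).
\end{equation}
Taking $w=v$ gives the second claim.

Now let $v\le f(t)$. Optional stopping at $\sigma\wedge t$ gives
$$
\bm[-B_t;\sigma\ge t]=\bm[f(\sigma)\wedge v;\sigma<t].
$$
On $\{\sigma\ge t\}$ we have $f(\sigma)\wedge v=v$. Thus the left side of \eqref{mart} equals
$$
\bm[f(\sigma)\wedge v]=\int_0^v\bm(f(\sigma)>w)\,dw .
$$
The event $\{f(\sigma)>w\}$ lies between $\{\sigma>g(w)\}$ and $\{\sigma\ge g(w)\}$, so \eqref{sigma} finishes the proof.
\end{proof}

Call $v>0$ \emph{admissible} if $v\le f(r)$ for some $r$.

\begin{lemma}\label{L:Pv}
For admissible $v$ there is a probability measure $\P^v$ on $\cC$ such that, whenever $f(r)\ge v$ and $A\in\cF_r$,
\begin{equation}\label{Pv}
\lim_{t\to\infty}\bm(A\,|\,\cK^v_t)=\P^v(A)=\frac{\bm[v-B_r;A\cap\cK^v_r]}{\Phi(v)} .
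\end{equation}
For such $r$, under $\P^v$ and given $\cF_r$, the process $(v-B_{r+s})_{s\ge0}$ is a three-dimensional Bessel process.
\end{lemma}

\begin{proof}
By the reflection principle, $\bm(L_t\le a)=\bm(|X_t|\le a)$. This is at most $a/m(t)$, and is equivalent to $a/m(t)$ as $a/\sqrt t\to0$. After time $r$ the boundary $f\wedge v$ is constant. The Markov property and dominated convergence therefore give
$$
m(t)\,\bm(A\cap\cK^v_t)\longrightarrow\bm[v-B_r;A\cap\cK^v_r].
$$
Together with \eqref{mart}, this identifies the limit in \eqref{Pv}. The limits are consistent in $r$, so they define a measure on $\cC$. After time $r$, formula \eqref{Pv} is the $h$-transform of killed Brownian motion by $h(y)=y$, which is the three-dimensional Bessel process.
\end{proof}

Let $F$ be a bounded nondecreasing functional of $(B_r)_{r\le s}$, for some $s$. Lemmas \ref{L:comp} and \ref{L:Pv} show that for admissible $a\le v$ and for $t\le t'$,
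\begin{equation}\label{sandwich}
\P^a[F]\le\P^v[F]\le\bm_{t'}[F]\le\bm_t[F]\le\bm[F].
\end{equation}
By truncation this extends to integrable $F$.

If $a\le f(0)$, then under $\P^a$ the process $a-B$ has the law of $|(a,0,0)+\beta|$, where $\beta$ is a standard Brownian motion in $\R^3$. So $(B_s)_-=\max(-B_s,0)$ is stochastically dominated by $|\beta_s|$, which has mean $\sqrt{8s/\pi}$. By \eqref{sandwich}, for all $s$, $t$ and admissible $v$,
\begin{equation}\label{moment}
\bm_t[(B_s)_-]\le\P^v[(B_s)_-]\le\sqrt{8s/\pi}.
\end{equation}

\section{Proof of the main result}\label{S:proof}

\subsection{Preliminary estimates}

\begin{lemma}\label{L:surv}
If $t>0$ and $0<v\le f(t)$, then $m(t)\le\bm[v-B_t\,|\,\cK^v_t]\le m(t)+v$. Equivalently,
\begin{equation}\label{surv}
\frac{\Phi(v)}{m(t)+v}\le\bm(\cK^v_t)\le\frac{\Phi(v)}{m(t)} .
\end{equation}
\end{lemma}

\begin{proof}
Applied to a constant boundary $a$, identity \eqref{mart} reads
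$$
\bm[a-B_t\,|\,L_t\le a]=\frac{a}{\bm(|X_t|\le a)} .
$$
This is at least $m(t)$, and tends to $m(t)$ as $a\downarrow0$. For small $a$ we have $a\le f\wedge v\le v$, so Lemma \ref{L:comp} gives
$$
\bm[v-B_t\,|\,L_t\le v]\le\bm[v-B_t\,|\,\cK^v_t]\le\bm[v-B_t\,|\,L_t\le a].
$$
Let $a\downarrow0$. The equivalence with \eqref{surv} is \eqref{mart}.
\end{proof}

The next lemma is where the integral test enters.

\begin{lemma}\label{L:test}
For almost every $u\in(0,f_\infty)$,
\begin{equation}\label{ode}
\frac1{u+m(g(u))}\le(\log\Phi)'(u)\le\frac1{m(g(u))} .
\end{equation}
Moreover, $\Phi(f_\infty)<\infty$ if and only if $I(f)<\infty$.
\end{lemma}

\begin{proof}
For $t>g(u)$ we have $f(t)>u$. Take $v=u$ in \eqref{surv} and let $t\downarrow g(u)$. By Lemma \ref{L:mart} the middle term tends to $p(g(u))$, which is $\Phi'(u)$ for almost every $u$. This proves \eqref{ode}.

If $f$ is bounded, both $\Phi(f_\infty)$ and $I(f)$ are finite. Suppose $f$ is unbounded. By Fubini's theorem,
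$$
\int_{f(1)}^\infty\frac{du}{\sqrt{g(u)}}=\frac12\int_1^\infty\frac{f(t)-f(1)}{t^{3/2}}\,dt .
$$
So $I(f)<\infty$ if and only if $\int^\infty du/m(g(u))<\infty$. In that case $\Phi$ is bounded, by \eqref{ode}.

Conversely, if $\Phi$ is bounded, then $1/(u+m(g(u)))$ is integrable at infinity. Being nonincreasing, it is $o(1/u)$. Hence $u=o(m(g(u)))$, and $1/m(g(u))$ is also integrable at infinity.
\end{proof}

We now show that moving the horizon from $t$ to any later time has little effect on $[0,s]$.

\begin{lemma}\label{L:cauchy}
For $0<s\le t\le t'$,
$$
\sup_{A\in\cF_s}|\bm_{t'}(A)-\bm_t(A)|\le\frac4\pi\sqrt{\frac st}.
$$
\end{lemma}

\begin{proof}
We may assume $s<t$. By \eqref{markov},
$$
\bm_t(\cK_{t'}\,|\,\cF_s)=\psi(B_s),\qquad\bm_t[B_t-B_s\,|\,\cF_s]=\eta(B_s),
$$
where, for $x<f(s)$ and with $\omega$ denoting the path,
\begin{align*}
\psi(x)&=\Q_x^{f(s+\cdot),\,t-s}\big(\omega(r)\le f(s+r)\text{ for all }r\le t'-s\big),\\
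\eta(x)&=\Q_0^{f(s+\cdot)-x,\,t-s}[\omega(t-s)].
\end{align*}
Both functions are nonincreasing. For $\psi$ this is Lemma \ref{L:comp} with a varying starting point, and for $\eta$ it is the same lemma with a varying boundary.

On $\cF_s$, the density of $\bm_{t'}$ with respect to $\bm_t$ is $\psi(B_s)/\bm_t[\psi(B_s)]$. So the supremum in the lemma equals $\bm_{t'}(A)-\bm_t(A)$ for the event
$$
A=\{\psi(B_s)>\bm_t[\psi(B_s)]\},
$$
whose indicator is a nonincreasing function of $B_s$.

Take $v=f(t)$, so that $\cK^v_t=\cK_t$. By \eqref{sandwich}, $\bm_{t'}(A)\le\P^v(A)$. By \eqref{Pv}, the density of $\P^v$ with respect to $\bm_t$ on $\cF_t$ is $(v-B_t)/\bm_t[v-B_t]$. With covariances taken under $\bm_t$, we get
\begin{equation}\label{cov}
\bm_{t'}(A)-\bm_t(A)\le\frac{\Cov(\one_A,-B_t)}{\bm_t[v-B_t]} .
\end{equation}
The denominator is at least $m(t)$, by Lemma \ref{L:surv}.

Two nonincreasing functions of $B_s$ are nonnegatively correlated, so
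$$
\Cov(\one_A,-B_t)=\Cov(\one_A,-B_s)-\Cov(\one_A,\eta(B_s))\le\Cov(\one_A,-B_s).
$$
Since $\bm_t[B_s]\le0$ by \eqref{sandwich}, the last covariance is at most $\bm_t[-B_s;A]$. This is at most $\sqrt{8s/\pi}$ by \eqref{moment}. Finally, $\sqrt{8s/\pi}/m(t)=(4/\pi)\sqrt{s/t}$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}.}

By Lemma \ref{L:cauchy}, the restrictions of $\bm_t$ to $\cF_s$ converge in total variation for every $s$. The limits are consistent, so they define a probability measure $\P$ on $\cC$, and \eqref{rate} follows on letting $t'\to\infty$. The measure $\P$ is absolutely continuous with respect to $\bm$ on each $\cF_s$, and $\P(\cK_s)=1$. Moreover, \eqref{sandwich} gives
\begin{equation}\label{sandwich2}
\P^v[F]\le\P[F]\le\bm_t[F]\le\bm[F]
\end{equation}
for the same functionals $F$ as before. Both inner bounds are explicit enough to locate the law of the local time.

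\begin{theorem}\label{T:law}
For $t>0$ and $0<u\le f(t)$,
\begin{equation}\label{law}
\frac{m(t)}{m(t)+u}\cdot\frac{\Phi(u)}{\Phi(f(t))}\le\P(L_t\le u)\le\frac{m(t)+f(t)-u}{m(t)}\cdot\frac{\Phi(u)}{\Phi(f(t))} .
\end{equation}
For $0<u<f_\infty$, with the convention $1/\infty=0$,
\begin{equation}\label{Linf}
\P(L_\infty\le u)=\frac{\Phi(u)}{\Phi(f_\infty)} .
\end{equation}
\end{theorem}

\begin{proof}
The event $\{L_t\le u\}$ is decreasing in $B$. By \eqref{sandwich2} and \eqref{surv},
\begin{equation}\label{lower}
\P(L_t\le u)\ge\bm_t(L_t\le u)=\frac{\bm(\cK^u_t)}{\bm(\cK_t)}\ge\frac{m(t)}{m(t)+u}\cdot\frac{\Phi(u)}{\Phi(f(t))} .
\end{equation}
Next let $u\le v\le f(t)$. By \eqref{sandwich2}, \eqref{Pv}, \eqref{mart} and \eqref{surv},
\begin{align}
\P(L_t\le u)&\le\P^v(L_t\le u)=\frac{\bm[v-B_t;\cK^u_t]}{\Phi(v)}\nonumber\\
&=\frac{\Phi(u)+(v-u)\bm(\cK^u_t)}{\Phi(v)}\le\Big(1+\frac{v-u}{m(t)}\Big)\frac{\Phi(u)}{\Phi(v)} .\label{upper}
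\end{align}
The choice $v=f(t)$ gives \eqref{law}. To get \eqref{Linf}, let $t\to\infty$ in \eqref{lower} and in \eqref{upper}, with $v<f_\infty$ fixed, and then let $v\uparrow f_\infty$.
\end{proof}

\medskip\noindent\textbf{The case $I(f)<\infty$.}
Here $\Phi(f_\infty)<\infty$ by Lemma \ref{L:test}. Fix $0<u<f_\infty$ and $A\in\cF_s$. We have $\bm_t(A)\ge\bm(A\,|\,\cK^u_t)\,\bm_t(L_t\le u)$. Letting $t\to\infty$ and using \eqref{Pv} and \eqref{lower}, we find
$$
\P(A)\ge\frac{\Phi(u)}{\Phi(f_\infty)}\,\P^u(A).
$$
By the monotone class theorem this holds for all Borel sets $A\subset\cC$. Under $\P^u$, the process $u-B$ is eventually a three-dimensional Bessel process, so $|X_t|\ge-B_t\to\infty$. Therefore $\P(|X_t|\to\infty)\ge\Phi(u)/\Phi(f_\infty)$. Letting $u\uparrow f_\infty$ proves transience.

\medskip\noindent\textbf{The case $I(f)=\infty$.}
Now $f_\infty=\infty$ and $\Phi(f_\infty)=\infty$. By \eqref{Linf}, $L_\infty=\infty$ almost surely, so $X$ has arbitrarily large zeros. By \eqref{sandwich2}, for every $a>0$,
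$$
\P\big(\min_{r\le s}B_r\ge-a\big)\le\bm\big(\min_{r\le s}B_r\ge-a\big)\longrightarrow0\qquad\text{as }s\to\infty .
$$
Since $|X|\ge-B$, the path is unbounded. Hence infinitely many excursions of $|X|$ reach the level $a$. Let $S_1<S_2<\cdots$ be the times at which they first do so.

It remains to look at the signs. The density of $\bm_t$ with respect to $\bm$ on $\cF_s$ is a function of $(|X_r|)_{r\le s}$, and so is its $L^1$ limit, the density of $\P$. Under $\bm$ the signs of the excursions are independent and fair given $|X|$. Thus for any signs $e_1,\dots,e_n$,
$$
\P(X_{S_1}=e_1a,\dots,X_{S_n}=e_na,\ S_n\le s)=2^{-n}\,\P(S_n\le s).
$$
Letting $s\to\infty$, we see that the signs of the $X_{S_n}$ are independent and fair under $\P$. So $X$ visits both $a$ and $-a$ at arbitrarily large times. As $a$ is arbitrary, $\P$ is recurrent. \qed

\begin{rmk}\label{R:opt}
The order of \eqref{rate} is attained. Take $f\equiv1$, $t=1$ and $A=\{B_s<0\}$, and let $s\downarrow0$. Put $q_r(a)=\bm(|X_r|\le a)$. On $\cF_s$, the densities of $\P$ and $\bm_1$ with respect to $\bm$ are
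$$
\one_{\{L_s\le1\}}(1-B_s)\qquad\text{and}\qquad\one_{\{L_s\le1\}}\,\frac{q_{1-s}(1-B_s)}{q_1(1)} .
$$
A Taylor expansion gives
$$
\P(A)-\bm_1(A)=\Big(1-\frac{q_1'(1)}{q_1(1)}\Big)\sqrt{\frac s{2\pi}}+O(s).
$$
The coefficient is positive, because $q_1$ is strictly concave and $q_1(0)=0$.
\end{rmk}

\begin{rmk}\label{R:mono}
Let $f$ be any real function with $\inf f>0$, and put $\hat f(s)=\inf_{r\ge s}f(r)$. Then $\bm_t$ converges to the measure $\P$ associated with $\hat f$, so the test applies with $I(\hat f)$.

To see this, display the constraint in the notation. Then $\cK_t(f)=\cK_t(h_t)$ for the nondecreasing function $h_t(s)=\inf\{f(r):s\wedge t\le r\le t\}$. For $s\le r\le t$, Lemma \ref{L:cauchy} shows that $\bm_t$ is within $(4/\pi)\sqrt{s/r}$ of $\bm(\cdot\,|\,\cK_r(h_t))$ on $\cF_s$. As $t\to\infty$, the events $\cK_r(h_t)$ decrease to $\cK_r(\hat f)$. Now let $r\to\infty$.
\end{rmk}

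\section{Entropic repulsion}\label{S:rep}

This section proves Theorem \ref{T:rep}. Throughout, $I(f)=\infty$, so $f$, $g$ and $\Phi$ are finite and tend to infinity.

\begin{proof}[Proof of (i)]
Suppose first that \eqref{window} holds at time $t$. Put $v=\delta\sqrt t$ and $r=(1-\delta)t$, so that $v\le f(r)$. By \eqref{moment}, $\P^v[v-B_r]\le3\sqrt t$. Hence $v-B_r\le6\sqrt t$ with $\P^v$-probability at least $1/2$. By scaling, a three-dimensional Bessel process started in $[0,6\sqrt t]$ is below $v/2$ at time $\delta t$ with probability at least some $c(\delta)>0$. Lemma \ref{L:Pv} and \eqref{sandwich2} give
$$
\P\big(L_t>\delta^2f(t)/2\big)\ge\P^v(B_t>v/2)\ge c(\delta)/2 .
$$
So if $f$ has diffusive windows, $L_t/f(t)$ does not tend to $0$ in probability.

Now suppose that $f$ has no diffusive windows, and fix $\eps\in(0,1)$. It is enough to show that $\P(L_t>\eps f(t))\to0$ along every sequence of times $t\to\infty$ on which $f(t)/\sqrt t$ has a limit $\lambda\in[0,\infty]$.

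\smallskip
\emph{Case $\lambda=\infty$.} By \eqref{sandwich2}, $\P(L_t>\eps f(t))\le\bm(L_t>\eps f(t))\to0$.

\smallskip
\emph{Case $0<\lambda<\infty$.} Fix $\delta\in(0,1)$ and put $r=(1-\delta)t$. Then $f(r)/\sqrt t\to0$ along the sequence, since otherwise \eqref{window} would hold infinitely often with a smaller $\delta$. On $\cK_t$ we have $L_t\le f(r)+\max_{r\le s\le t}(B_s-B_r)$. By \eqref{sandwich2}, \eqref{markov} and Lemma \ref{L:comp},
$$
\P(L_t>\eps f(t))\le\bm_t(L_t>\eps f(t))\le\bm\big(L_{\delta t}>\eps f(t)-f(r)\big).
$$
The right side tends to $\bm(L_1>\eps\lambda/\sqrt\delta)$. Let $\delta\downarrow0$.

\smallskip
\emph{Case $\lambda=0$.} Put $v=f(t)$. We claim that $g(\eps v)/v^2\to\infty$. If not, then $g(\eps v)<Mv^2$ along a subsequence, for some constant $M$. The times $s=2Mv^2$ tend to infinity and are eventually smaller than $t$. Hence
$$
\eps\sqrt{s/(2M)}=\eps v<f(s/2)\le f(s)\le v=\sqrt{s/(2M)},
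$$
so $f$ has diffusive windows, a contradiction. By the claim and \eqref{ode},
$$
\log\frac{\Phi(v)}{\Phi(\eps v)}\le\frac{v}{m(g(\eps v))}\longrightarrow0 .
$$
The lower bound in \eqref{law} now gives $\P(L_t\le\eps v)\to1$.
\end{proof}

\begin{proof}[Proof of (ii)]
Since $f(t)=o(m(t))$, the bounds \eqref{law} give
\begin{equation}\label{unif}
\P(L_t\le u)=(1+o(1))\,\frac{\Phi(u)}{\Phi(f(t))},\qquad\text{uniformly in }0<u\le f(t).
\end{equation}
As $\Phi$ is continuous and strictly increasing, $\Phi(L_t)/\Phi(f(t))$ converges in distribution to a uniform variable on $(0,1)$.

For large $u$ we have $u<f(2g(u))=o(\sqrt{g(u)})$. So \eqref{ode} yields
\begin{equation}\label{asym}
(\log\Phi)'(u)\sim\sqrt{\frac2{\pi g(u)}},\qquad u\to\infty .
\end{equation}
Since $L_t\to\infty$ almost surely, the expression in (ii) equals
$$
(1+o(1))\log\frac{\Phi(f(t))}{\Phi(L_t)},
$$
and the result follows.
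\end{proof}

If $f(t)\sim\sqrt t\,(\log t)^{-\gamma}$, then $\sqrt{g(u)}\sim u(2\log u)^\gamma$. For $0<\gamma<1$, integrating \eqref{asym} from $f(t)e^{-C(\log t)^\gamma}$ to $f(t)$ gives $C\sqrt{2/\pi}+o(1)$. By \eqref{unif}, this proves \eqref{gamma}. For $\gamma=1$ the same computation gives
$$
\P(L_t\le t^{x/2})\longrightarrow x^{1/\sqrt{2\pi}},\qquad0<x<1 .
$$

\begin{proof}[Proof of (iii)]
Let $\nu_t$ be the law of $L_t/\sqrt t$ under $\P$. By Brownian scaling, this is the law of $L_1$ under the limit measure associated with $f_t(s)=f(ts)/\sqrt t$. For $T>1$, let $\nu_{t,T}$ be the law of the maximum of the path over $[0,1]$ under $\Q_0^{f_t,T}$. The bound \eqref{rate} does not depend on the constraint, so $\nu_t$ and $\nu_{t,T}$ are within $4/(\pi\sqrt T)$ in total variation.

The functions $f_t$ are monotone and converge pointwise to $c\sqrt s$, hence uniformly on $[0,T]$. If $|f_t-f_{t'}|\le\eps$ on $[0,T]$, Lemma \ref{L:comp} gives
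$$
\Q_0^{f_t,T}\preceq\Q_\eps^{f_{t'}+\eps,T}.
$$
The right side is $\Q_0^{f_{t'},T}$ translated by $\eps$. The same holds with $t$ and $t'$ exchanged, so the L\'evy distance between $\nu_{t,T}$ and $\nu_{t',T}$ is at most $\eps$. As $T$ is arbitrary, $(\nu_t)$ is Cauchy for the L\'evy metric, and so converges. The same comparison applies to two different functions equivalent to $c\sqrt t$, so the limit depends only on $c$.

Since $\sqrt{g(u)}\sim u/c$, \eqref{ode} gives $(\log\Phi)'(u)\ge\kappa/u$ for large $u$, with some $\kappa>0$. Using also the concavity of $\Phi$, we get $\eps\le\Phi(\eps v)/\Phi(v)\le\eps^\kappa$ for $\eps\in(0,1)$ and large $v$. By \eqref{law}, for large $t$,
$$
\frac{\eps}{1+c}\le\P(L_t\le\eps f(t))\le(1+c)\,\eps^\kappa .
$$
The limit law of $L_t/f(t)$ therefore has no atom at $0$, but charges every neighbourhood of $0$. In particular it is nondegenerate.
\end{proof}

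\begin{proof}[Proof of (iv)]
We adapt the usual proof of the Dvoretzky--Erd\H os test for the Bessel process. Fix $\theta\in(0,1)$ and $M>2$. For $n\ge0$ put
$$
t_n=\theta^{-n},\qquad v_n=f(t_n),\qquad\eps_n=v_n/\sqrt{t_n}.
$$
Then $\eps_n\le f(1)$, and $\sum\eps_n=\infty$ because $I(f)=\infty$. Consider the events
$$
E_n=\{L_{t_{n+1}}\ge\theta v_n\},\qquad G_n=\{B_{t_n}\ge-M\sqrt{t_n}\}.
$$
We claim that for some $c>0$ independent of $n$,
\begin{equation}\label{bc}
\P(E_n\,|\,\cF_{t_n})\ge c\,\eps_n\one_{G_n}.
\end{equation}
By \eqref{rate}, it suffices to prove this for $\bm_t$, with $c$ independent of $t>t_{n+1}$.

If $B_{t_n}\ge\theta v_n$, then $E_n$ holds. Otherwise $y=v_n-B_{t_n}$ exceeds $r=(1-\theta)v_n$, and on $G_n$ it is at most $(f(1)+M)\sqrt{t_n}$. Apply \eqref{markov}, and compare by Lemma \ref{L:comp} with the constant boundary $v_n$ and a horizon tending to infinity. This shows that $v_n-B_{t_n+\cdot}$ is dominated by a three-dimensional Bessel process started at $y$. By the $h$-transform formula, the latter hits $r$ within time $t_{n+1}-t_n$ with probability
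$$
\frac ry\,\bm\big(|X_{t_{n+1}-t_n}|\ge y-r\big)\ge c\,\eps_n .
$$
This proves \eqref{bc}.

By \eqref{moment} and \eqref{sandwich2}, $\P(G_n^c)\le2/M$. For any constant $N$, the event $H=\{\sum\eps_n\one_{G_n}\le N\}$ satisfies
$$
N\ge\sum_n\eps_n\P(G_n\cap H)\ge\sum_n\eps_n\big(\P(H)-2/M\big).
$$
This forces $\P(H)\le2/M$. So $\sum\eps_n\one_{G_n}=\infty$ with probability at least $1-2/M$. By \eqref{bc} and L\'evy's conditional Borel--Cantelli lemma, $E_n$ occurs infinitely often on that event. As $M$ is arbitrary, $E_n$ occurs infinitely often almost surely.

Finally, $f(t_{n+1})\le\theta^{-1/2}v_n$, so $\limsup L_t/f(t)\ge\theta^{3/2}$. Let $\theta\uparrow1$, and recall that $L\le f$ under $\P$.
\end{proof}

\end{document}
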